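\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}^3}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\hl}{\mathfrak{H}_\Lambda}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\D}{\mathcal{D}^0}
\newcommand{\Pm}{\mathcal{P}^0_-}
\newcommand{\Pp}{\mathcal{P}^0_+}
\newcommand{\Et}{\widetilde{E}}
\newcommand{\sg}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\oO}{\mathsf{O}}
\newcommand{\oS}{\mathsf{S}}
\newcommand{\oR}{\mathsf{R}}
\newcommand{\oL}{\mathsf{L}}
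\newcommand{\oG}{\mathsf{G}}
\newcommand{\oK}{\mathsf{K}}
\newcommand{\oA}{\mathsf{A}}
\newcommand{\oM}{\mathsf{M}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xl}{X_{\mathrm{lin}}}

\title{\textbf{Non-perturbative charge renormalisation\\ in the Bogoliubov-Dirac-Fock model}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Bogoliubov-Dirac-Fock model of no-photon QED, exchange term included, in the whole stability range $0<\alpha<4/\pi$. For every cut-off $\La$ and every integrable external charge of finite Coulomb energy, we prove that every stationary state has an integrable density and obeys the charge renormalisation formula. For $\La\ge1$ the renormalisation constant satisfies $Z_3^{-1}=1+\log(1+\frac{2\alpha}{3\pi}\log\La)+\mathcal O(\alpha)$, uniformly in $\La$. Again for $\La\geq1$, we deduce that neutral atoms and molecules have a ground state for every coupling constant, and that the potential of a ground state has the renormalised Coulomb tail when the external charge is radial or compactly supported.
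\end{abstract}

\section{Introduction}

A free relativistic electron is governed by the Dirac operator $D_0=-i\bal\cdot\nabla+\beta$ on $L^2(\RR,\mathbb{C}^4)$, where $\alpha_1,\alpha_2,\alpha_3,\beta$ are the Dirac matrices. The units are such that $\hbar$, $c$ and the bare mass equal $1$. In Dirac's picture the vacuum fills the negative spectrum, and an external charge polarises it.

The Bogoliubov-Dirac-Fock (BDF) model of Chaix and Iracane \cite{CI} is the Hartree-Fock approximation of this system when photons are neglected. Its mathematical theory was built in \cite{BBHS,HLS1,HLS2,HLSo,HLS3}. It depends on a coupling constant $\alpha$, an ultraviolet cut-off $\La$ and an external density $\nu$ of total charge $Z$. A state is a Hilbert-Schmidt operator $Q$, with a density $\rho_Q$ and a charge $q$ defined by a generalised trace. \emph{Charge renormalisation} is the statement that a ground state satisfies
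\begin{equation}\label{ren}
\rho_Q\in L^1(\RR)\qquad\text{and}\qquad \int(\rho_Q-\nu)=Z_3\,(q-Z),
\end{equation}
with a constant $Z_3<1$ depending only on $\alpha$ and $\La$.

When the exchange term is dropped, the energy is convex. For this reduced model Gravejat, Lewin and S\'er\'e \cite{GLS} proved \eqref{ren} for all values of the parameters, with $Z_3^{-1}\simeq1+\frac2{3\pi}L$ and $L:=\alpha\log\La$. They also proved that neutral molecules exist.

For the full model, the results known to us are perturbative. Sok \cite{Sok} proved \eqref{ren} for minimizers with $M$ electrons under three conditions: $\alpha$ is small, $L$ is small, and both $M$ and the Coulomb energy of $\nu$ are $\mathcal O(\log\La)$. He computed $Z_3$ up to $\mathcal O(\alpha+L^2)$. He left open the removal of the third condition, and the pointwise behaviour of the potential at infinity. As for existence, Hainzl, Lewin and S\'er\'e \cite{HLS3} reduced it to binding inequalities, which they checked in two limits $\alpha\to0$ with $\La$ fixed. Sok \cite{Sok} reached $M<Z+1$ for $L\le1/(K_0M)$, $K_0$ a constant, and $\alpha\le\alpha_1(\nu,L)$. In \cite{Sok2} he showed that a single electron binds to its own polarisation cloud when $\alpha$, $\La^{-1}$ and $L$ are small.

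In this paper we prove \eqref{ren} with none of the three conditions, for all stationary states (Theorem \ref{density}). We then determine $Z_3^{-1}$ up to $\mathcal O(\alpha)$ for all $\La\ge1$ (Theorem \ref{value}). It turns out that the exchange term replaces $\frac{2}{3\pi}L$ by $\log(1+\frac2{3\pi}L)$. The formula \eqref{ren} is next used to prove the binding inequalities, in particular for neutral systems and any $\alpha<4/\pi$ (Theorem \ref{existence}). Finally we obtain the Coulomb tail expected in \cite{Sok} (Theorem \ref{tail}).

Three ingredients come from \cite{HLS1,GLS,Sok}: the isolation of the linear response, Furry's cancellation \cite{Fu}, and Sok's idea of resumming the terms that are linear in the exchange operator. Instead of a fixed point scheme, we iterate the stationarity equation twice. What makes this possible is that the resummation converges in the trace class for all $\alpha<4/\pi$ and all $\La$. Theorem \ref{value} reflects the logarithmic growth of the velocity found by Lieb and Siedentop \cite{LS}. A related effect in graphene is studied in \cite{HLSp}. The proof of Theorem \ref{existence} follows Zhislin's classical strategy: two clusters at distance $R$ attract like $1/R$, and all errors must be $o(1/R)$ (compare \cite{LL} in non-relativistic QED).

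Section \ref{model} contains the definitions and the statements. Section \ref{linear} treats the linear response, and Theorem \ref{density} is proved in Section \ref{proofdensity}. Minimizers are described in Section \ref{description}, and Theorems \ref{existence} and \ref{tail} are proved in Section \ref{proofs}. Appendix \ref{appA} deals with the regularity of the free vacuum, and Appendix \ref{appB} with Theorem \ref{value}.

\begin{remark}[Fourier transform]
We take $\wh f(p)=(2\pi)^{-3/2}\int f(x)e^{-ip\cdot x}dx$, and $\wh A(p,q)$ is the kernel of an operator $A$ in Fourier space. The symbol of the convolution by $f\in L^1$ is $(2\pi)^{3/2}\wh f$.
\end{remark}

\begin{remark}[The free vacuum]
Let $B:=B(0,\La)$ and $\oK f(p):=\frac1{4\pi^2}\int_B\frac{f(q)}{|p-q|^2}dq$. As in \cite{HLS3,Sok}, the reference state is the self-consistent vacuum of \cite{LS,HLSo}. For $0<\alpha<4/\pi$ and $\La>0$ it is given by a Fourier multiplier $\D(p)=g_0(|p|)\beta+g_1(|p|)\,\bal\cdot p/|p|$ on $B$ such that
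\begin{equation}\label{free}
\D=D_0+\alpha\oK\sg,\qquad \sg:=\operatorname{sign}\D,\qquad r\le g_1(r)\le rg_0(r).
\end{equation}
We write $\mathcal P^0_\pm:=(1\pm\sg)/2$, $\Et:=|\D|\ge\sqrt{1+|p|^2}$ and $m:=\inf_B\Et\geq1$.
\end{remark}

\section{Description of the model and main results}\label{model}

\paragraph{BDF energy}
Let $\hl\subset L^2(\RR,\mathbb C^4)$ consist of the functions with Fourier support in $B$, and let $\Pi$ be the projector onto it. The Schatten classes of $\hl$ are written $\Sch_r$, with norm $\|\cdot\|_r$, and $\Sch_\infty$ stands for the bounded operators. For $A\in\Sch_\infty$ we set
\[
\oO A:=\tfrac12(A-\sg A\sg),\qquad A^{\rm d}:=A-\oO A,\qquad \oS A:=\Et A+A\Et,\qquad \oR A:=\Pi\,\frac{A(x,y)}{|x-y|}\,\Pi .
\]
Thus $\oO A$ and $A^{\rm d}$ are the off-diagonal and diagonal parts of $A$ with respect to $\mathcal P^0_\pm$. The density of $A$ is $\rho_A(x)=\rho[A](x):=\Tr_{\mathbb C^4}A(x,x)$. The space $\Sch_1^0:=\{A\in\Sch_2:A^{\rm d}\in\Sch_1\}$ has the norm $\|A^{\rm d}\|_1+\|\oO A\|_2$, and $\Tr_0A:=\Tr A^{\rm d}$. The set of states is
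\[
\cK:=\{Q\in\Sch_1^0:\ -\Pm\le Q\le\Pp\}.
\]
A state is \emph{pure} if $Q+\Pm$ is a projector.

Let $\cC$ be the Hilbert space with scalar product $D(f,g):=4\pi\int|k|^{-2}\overline{\wh f}\,\wh g$. Throughout the paper,
\[
0<\alpha<4/\pi,\qquad \nu\in L^1\cap\cC\ \text{is real-valued},\qquad Z:=\textstyle\int\nu .
\]
With $\Ex[Q]:=\iint|Q(x,y)|^2|x-y|^{-1}dxdy$, the BDF energy is
\[
\cE^\nu(Q):=\Tr(\D Q^{\rm d})-\alpha D(\nu,\rho_Q)+\frac\alpha2\big(D(\rho_Q,\rho_Q)-\Ex[Q]\big).
\]
It is a continuous quadratic polynomial on the self-adjoint part of $\Sch_1^0$. We put $E^\nu(q):=\inf\{\cE^\nu(Q):Q\in\cK,\ \Tr_0Q=q\}$. The mean-field operator is
\[
D_Q:=\D+\alpha W_Q,\qquad W_Q:=\bv[\rho_Q-\nu]-\oR Q,\qquad \bv[\rho]:=\Pi\big(\rho*|\cdot|^{-1}\big)\Pi .
\]
We call $Q\in\cK$ \emph{stationary} if $[D_Q,Q+\Pm]=0$.

\paragraph{Known facts} We use the following results.
\begin{enumerate}
\item[(F1)] \cite{BBHS,HLS1} For $Q\in\cK$ we have $Q^2\le\sg Q^{\rm d}$, with equality if $Q$ is pure. If $P$ is a projector and $Q=P-\Pm\in\Sch_2$, then $Q\in\cK$ and $\Tr_0Q=\dim\ker(Q-1)-\dim\ker(Q+1)$.
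\item[(F2)] \cite[Proposition 2]{HLS3} A minimizer for $E^\nu(q)$ has the form $Q=\chi_{(-\infty,\mu]}(D_Q)-\Pm-\delta\kb\phi\phi$. Here $\mu\in[-m,m]$, $\delta=\lceil q\rceil-q$, and $\phi$ is a unit vector of $\ker(D_Q-\mu)$ when $\delta\neq0$. In particular $Q$ is stationary, and it is pure if $q\in\ZZ$.
\item[(F3)] \cite[Proposition 3]{HLS3} (Lieb's principle.) The infimum $E^\nu(q)$ is unchanged if we keep only the states $P-\Pm+(q-\lfloor q\rfloor)\kb\phi\phi$, with $P$ a projector and $\phi$ a unit vector of $\ker P$.
\item[(F4)] \cite{HLS3} For $N,K\in\ZZ$ we have $E^\nu(N)\le E^\nu(N-K)+E^0(K)$.
\end{enumerate}
Kato's inequality $|x|^{-1}\le\frac\pi2|\nabla|$ gives $\Ex[A]\le\frac\pi2\Tr(\Et A^2)$ for $A=A^*$. Hence for $Q\in\cK$,
\begin{equation}\label{coercive}
\cE^\nu(Q)\ge\Big(1-\frac{\pi\alpha}4\Big)m\,\|Q^{\rm d}\|_1-\frac\alpha2\|\nu\|_\cC^2 .
\end{equation}
The direct and exchange energies of a rank-one projector cancel, so
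\begin{equation}\label{rankone}
\cE^\nu(Q+t\kb\phi\phi)=\cE^\nu(Q)+t\langle\phi,D_Q\phi\rangle .
\end{equation}

\paragraph{The renormalisation constant}
Let $\mathfrak h$ be the space of square-integrable $4\times4$ matrix functions $\eta$ on $B$ with $\sg\eta=-\eta\sg$. On $\mathfrak h$ we consider $\oL_0:=2\Et-2\alpha\oO\oK$. By Kato's inequality,
\begin{equation}\label{kato0}
0\le\langle\eta,2\oK\eta\rangle\le\frac\pi2\int_B|p|\,|\eta(p)|^2dp ,
\end{equation}
so $\oL_0$ is positive and invertible. The functions $\xi_j:=\frac12\sg\,\partial_j\sg$ belong to $\mathfrak h$ by Lemma \ref{schur} below. We define
\begin{equation}\label{defZ3}
b_0:=\frac1{6\pi^2}\sum_{j=1}^3\langle\xi_j,\oL_0^{-1}\xi_j\rangle>0,\qquad Z_3:=\frac1{1+\alpha b_0}\in(0,1).
\end{equation}

\paragraph{Main theorems}

\begin{theo}[Charge renormalisation]\label{density}
Let $0<\alpha<4/\pi$, $\La>0$ and $\nu\in L^1\cap\cC$. Let $Q$ be a stationary state of charge $q=\Tr_0Q$, for instance a minimizer for $E^\nu(q)$. Then $\rho_Q\in L^1$ and
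\[
\int(\rho_Q-\nu)=Z_3\,(q-Z).
\]
Moreover $Q\in\Sch_r$ for all $r>3/2$, and $Q\notin\Sch_{3/2}$ if $q\ne Z$.
\end{theo}

\begin{theo}[Value of $Z_3$]\label{value}
For every $\alpha_0<4/\pi$ there is a constant $C$ such that, for all $0<\alpha\le\alpha_0$ and all $\La\ge1$,
\[
\Big|\frac1{Z_3}-1-\log\Big(1+\frac{2\alpha}{3\pi}\log\La\Big)\Big|\le C\alpha .
\]
\end{theo}

This agrees with \cite{Sok} to first order in $L$. At fixed $\alpha$ it gives $Z_3\sim1/\log\log\La$ as $\La\to\infty$, whereas $Z_3$ is of order $1/\log\La$ in the reduced model.

\begin{theo}[Existence of minimizers]\label{existence}
Let $0<\alpha<4/\pi$, $\La\ge1$, $\nu\in L^1\cap\cC$ and $N\in\ZZ$. Then $E^\nu(N)$ has a minimizer in each of the following cases:
\begin{enumerate}
\item $|N-Z|<1$;
\item $0\le N<Z+1$ and $\ \frac{\pi\alpha}4(N+2)+\frac\alpha2\|\nu\|_\cC^2<2$;
\item $\nu=0$ and $N=\pm1$.
\end{enumerate}
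\end{theo}

\begin{theo}[Coulomb tail]\label{tail}
Let $0<\alpha<4/\pi$ and $\La\ge1$, and let $\nu\in L^1\cap\cC$ be radial or compactly supported. If $N\in\ZZ$ and $Q$ is a minimizer for $E^\nu(N)$, then
\[
\lim_{|x|\to\infty}|x|\,\big((\rho_Q-\nu)*|\cdot|^{-1}\big)(x)=Z_3\,(N-Z).
\]
\end{theo}

\begin{remark}
No symmetry of $Q$ is assumed in Theorem \ref{tail}. The inequality in case 2 of Theorem \ref{existence} does not involve $\La$, and serves only to exclude the emission of positrons. We do not treat positive ions in stronger fields, nor do we revisit the non-relativistic limit of \cite{Sok}. In Theorems \ref{existence} and \ref{tail}, the condition $\La\ge1$ is used only to ensure that $\Et$ attains its minimum inside $B$.
\end{remark}

\paragraph{Notations}
We write $A^y$ and $\rho^y$ for the translates of $A$ and $\rho$ by $y\in\RR$. The group $SU(2)$ acts by rotations on operators and on functions, and we write $gA$, $g\rho$. Charge conjugation acts by $\Gamma A:=\mathrm CA\mathrm C^{-1}$, where $\mathrm C\psi=i\beta\alpha_2\overline\psi$. We have $\Gamma\D=-\D$, $\Gamma\sg=-\sg$, $\rho_{\Gamma A}=\overline{\rho_A}$, and $\Gamma\bv[\rho]=\bv[\rho]$ for real $\rho$. The maps $\oO,\oS,\oR$ commute with translations, rotations, adjoints and $\Gamma$. Except in Appendix \ref{appB}, constants may depend on $\alpha$, $\La$, $\nu$ and on the fixed states under consideration.

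\section{The linear response of the vacuum}\label{linear}

\subsection{Densities of off-diagonal operators}

The following lemma is proved in Appendix \ref{appA}.

\begin{lem}\label{schur}
The function $\D$ is smooth in $B$ and continuous on $\overline B$, and $\sg\in C^1(\overline B)$. There are matrix functions $a_1,a_2,a_3$ on $B\times B$, transforming as a vector under rotations, such that
\[
\sg(p)-\sg(q)=\sum_j(p_j-q_j)a_j(p,q),\qquad a_j(p,p)=\partial_j\sg(p).
\]
Each of them has the form $a_j(p,q)=\int u_\tau(p)w_\tau(q)\,d\sigma(\tau)$. Here $\sigma$ is a finite measure, and $u_\tau$ (matrix-valued) and $w_\tau$ (scalar) are continuous and uniformly bounded.
\end{lem}

The map $f\mapsto\Pi f\Pi$ is bounded from $L^r$ to $\Sch_r$ for $r=1,\infty$, hence for all $1\le r\le\infty$. Its adjoint $A\mapsto\rho_A$ is therefore bounded from $\Sch_r$ to $L^r$. Define
\[
\oA_jf:=\frac12\,\sg\int u_\tau\,\Pi f\Pi\,w_\tau\,d\sigma(\tau).
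\]
For all $r$, the map $\oA_j:L^r\to\Sch_r$ and its adjoint $\oA_j^*:\Sch_r\to L^r$ are bounded. Since $1-\sg(p)\sg(q)=\sg(p)(\sg(p)-\sg(q))$, we have
\begin{equation}\label{div}
\oO(\Pi V\Pi)=\sum_j\oA_j(-i\partial_jV),\qquad\text{and by duality}\qquad \rho_{\oO X}=-i\sum_j\partial_j\oA_j^*X .
\end{equation}
In particular $\oO\bv:\cC\to\Sch_2$ is bounded, with adjoint $X\mapsto\rho_{\oO X}$. By Sobolev's inequality, $\bv:\cC\to\Sch_6$ is bounded too.

\subsection{Resummation of the exchange term}

Let $\oL:=\oS-\alpha\oR$.

\begin{lem}\label{resum}
The map $\oR$ is bounded on every $\Sch_r$, $1\le r\le\infty$, and the series
\[
\oG:=\sum_{n\ge0}(\alpha\oO\oS^{-1}\oR)^n\,\oO\oS^{-1}
\]
converges in norm on each of these spaces. For $F\in\Sch_r$, the operator $X=\oG F$ is the unique bounded off-diagonal solution of $\oO\oL X=\oO F$. On $\Sch_2$ we have $\oL\ge(1-\frac{\pi\alpha}4)\oS$ and $\oG\ge0$.
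\end{lem}

\begin{proof}
We have
\begin{equation}\label{RS}
\oR A=\frac1{2\pi^2}\int_{|\ell|<2\La}\Pi e^{i\ell\cdot x}Ae^{-i\ell\cdot x}\Pi\,\frac{d\ell}{|\ell|^2},\qquad \oS^{-1}A=\int_0^\infty e^{-t\Et}Ae^{-t\Et}dt .
\end{equation}
So both maps are bounded on every $\Sch_r$ and completely positive. On Fourier multipliers, $\oR$ acts as $2\oK$. Let $h$ be the multiplier $(1+|p|^2)^{-1}$. Then
\[
\oR h\le\frac1{2\pi^2}\int_{\RR}\frac{dq}{|p-q|^2(1+|q|^2)}=\frac{\arctan|p|}{|p|}\le\frac{\pi}{2\sqrt{1+|p|^2}},
\]
where the last step is $\vartheta\le\frac\pi2\sin\vartheta$ for $\vartheta=\arctan|p|$. Hence $\oS^{-1}\oR h\le\frac\pi4h$.

Equip $\Sch_\infty$ with the equivalent norm $\|h^{-1/2}Ah^{-1/2}\|_\infty$. A completely positive map attains its norm at the identity, so $\oS^{-1}\oR$ has norm at most $\pi/4$ for this new norm. The map $\oO$ is a contraction for it, because $\sg$ is unitary and commutes with $h$. Thus the $n$-th term of the series has norm at most $C(\pi\alpha/4)^n$ on $\Sch_\infty$.

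This term is symmetric for the pairing $\Tr(A^*A')$. The same bound therefore holds on $\Sch_1$ by duality, and on $\Sch_r$ by interpolation. The equation $\oO\oL X=\oO F$ reads $X=\alpha\oO\oS^{-1}\oR X+\oO\oS^{-1}F$, which gives the second claim. Finally, Kato's inequality in each of the two variables gives $\oR\le\frac\pi4\oS$ on $\Sch_2$.
\end{proof}

\subsection{The dielectric function}

\begin{pro}\label{dielectric}
There is a radial function $f\in L^1$ with $\int f=b_0$ and $\wh f\ge0$ such that
\[
\rho\big[\oG\,\bv[n]\big]=f*n\qquad\text{for all }n\in\cC .
\]
\end{pro}

\begin{proof}
The operator $\oA_i^*\oG\oA_j$ is bounded on $L^1$ and commutes with translations, so it is the convolution by a finite measure $t_{ij}$. Its symbol $T_{ij}(k)$ vanishes for $|k|>2\La$, hence $t_{ij}\in L^1$. The matrix $T(k)$ is non-negative since $\oG\ge0$. By \eqref{div} and $\oG=\oO\oG\oO$, the map $n\mapsto\rho[\oG\bv[n]]$ has the symbol
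\[
b(k)=4\pi\,\omega\cdot T(k)\,\omega\ge0,\qquad\omega=k/|k| .
\]
The factor $\omega_i\omega_j$ is singular at $k=0$, and we use isotropy to deal with it. By covariance under rotations, the symmetric part of $t_{ij}(x)$ equals $t_0(x)\delta_{ij}+t_1(x)x_ix_j/|x|^2$, with $t_0,t_1$ radial and integrable. Let $J(z):=\frac12\int_{-1}^1e^{-izc}dc$, so that $J(|k||x|)$ is the spherical mean of $e^{-ik\cdot x}$. Fubini's theorem gives
\[
\frac12\int_{-1}^1c^2e^{-izc}dc=J(z)-2\int_0^1\tau^2J(\tau z)\,d\tau .
\]
It follows that $b$ is the symbol of the convolution by
\[
f:=4\pi\Big(t_0+t_1-2\int_0^1\tau^2\,\tau^{-3}t_1(\cdot/\tau)\,d\tau\Big)\in L^1 .
\]
In particular $\int f=4\pi\int(t_0+t_1/3)=\frac{4\pi}3\sum_j\int t_{jj}$.

To compute $\int t_{jj}$ we apply $\oA_j^*\oG\oA_j$ to the constant function $1$. This is legitimate because the three maps are weak-$*$ continuous for $r=\infty$. Now $\oA_j1$ is the multiplier $\xi_j$, and $\oG\xi_j=\oL_0^{-1}\xi_j$. Moreover $\oA_j^*$ sends a multiplier $\eta$ to the constant $(2\pi)^{-3}\langle\xi_j,\eta\rangle$. Hence $\int f=b_0$.
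\end{proof}

Since $1+\alpha b\ge1$, Wiener's lemma provides a radial $F\in L^1$ such that
\begin{equation}\label{wiener}
(\delta_0+F)*(\delta_0+\alpha f)=\delta_0,\qquad 1+\textstyle\int F=Z_3 .
\end{equation}

\section{Proof of Theorem \ref{density}}\label{proofdensity}

Let $\zeta\in C_c^\infty$ be radial and equal to $1$ on $B(0,2\La)$. Replacing $\wh\nu$ by $\zeta\wh\nu$ changes neither $\cE^\nu$, nor $D_Q$, nor $Z$. So we may assume that $\wh\nu$ has compact support. All the densities below then have their Fourier support in a fixed ball, so that membership in $L^r$ implies membership in $L^{r'}$ for $r'\geq r$. We write
\[
X:=\oO Q,\qquad n:=\rho_Q-\nu,\qquad V:=n*|\cdot|^{-1},\qquad\bV:=\Pi V\Pi\in\Sch_6 .
\]

\paragraph{The equation for $X$}
Stationarity reads $[\D,Q]+\alpha[W_Q,\Pm]+\alpha[W_Q,Q]=0$. We have $\oO[\D,Q]=\sg\,\oS X$ and $[W_Q,\Pm]=\sg\,\oO W_Q$. Taking the off-diagonal part and multiplying by $\sg$, we get
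\begin{equation}\label{eqX}
\oO\oL X=-\alpha\oO\big(\bV+\sg[\bV,X]\big)+\alpha\oO H,\qquad H:=\oR Q^{\rm d}-\sg[\bV,Q^{\rm d}]+\sg[\oR Q,Q].
\end{equation}
The operator $H$ is trace-class, because $Q^{\rm d}\in\Sch_1$ and $Q,\oR Q\in\Sch_2$. Set
\[
\Xl:=-\alpha\oG\bV,\qquad\oM A:=-\alpha\oG(\sg[\bV,A]),\qquad Y:=\alpha\oG H\in\Sch_1 .
\]
By Lemma \ref{resum}, $X=\Xl+\oM X+Y$. We insert this identity into itself:
\begin{equation}\label{iterate}
X=\Xl+\oM\Xl+Y',\qquad Y':=\oM^2X+\oM Y+Y .
\end{equation}

\paragraph{Furry's cancellation}
The operator $\Xl$ is self-adjoint and $\Gamma\Xl=\Xl$. The operator $\oO[\bV,\Xl]$ is skew-adjoint and anticommutes with $\sg$, so $\oM\Xl$ is self-adjoint and has a real density. On the other hand $\Gamma\sg=-\sg$ gives $\Gamma\oM\Xl=-\oM\Xl$. Hence $\rho[\oM\Xl]=0$. Taking densities in \eqref{iterate} and using Proposition \ref{dielectric} and \eqref{wiener}, we obtain
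\begin{equation}\label{eqn}
n=(\delta_0+F)*\big(\rho[Q^{\rm d}]-\nu+\rho_{Y'}\big).
\end{equation}

\paragraph{Integrability}
Since $\bV\in\Sch_6$ and $X\in\Sch_2$, H\"older's inequality gives $Y'\in\Sch_{6/5}\subset\Sch_{12/7}$. As $Y'$ is off-diagonal, \eqref{div} shows that $\rho_{Y'}$ is the divergence of a vector field in $L^{12/7}$. By the Hardy-Littlewood-Sobolev inequality, its potential is in $L^4$. The potential of $\rho[Q^{\rm d}]-\nu\in L^1\cap L^\infty$ is in $L^4$ as well. So \eqref{eqn} gives $V\in L^4$, that is
\begin{equation}\label{S4}
\bV\in\Sch_4 .
\end{equation}
Now $\oM^2X\in\Sch_1$, and therefore $Y'\in\Sch_1$. Thus $\rho_{Y'}\in L^1$, and $\int\rho_{Y'}=\Tr Y'=0$ because $Y'$ is off-diagonal. Since $\int\rho[Q^{\rm d}]=q$, \eqref{eqn} gives $n\in L^1$ and $\int n=Z_3(q-Z)$.

\paragraph{Schatten classes}
From $n\in L^1\cap L^\infty$ we get $\nabla V\in L^r$ for $r>3/2$, hence $\Xl\in\Sch_r$ by \eqref{div}. Also $\oM X\in\Sch_{4/3}$, so $Q\in\Sch_r$ for $r>3/2$.

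Suppose that $Q\in\Sch_{3/2}$. Then $\rho_X\in L^1$ is the divergence of a field in $L^{3/2}$. We test it against $\zeta(\cdot/R)$, whose gradient is bounded in $L^3$ and tends weakly to $0$ as $R\to\infty$. This gives $\int\rho_X=0$, that is $\int\rho_Q=q$. As $Z_3\ne1$, we find $q=Z$.\qed

\section{Description of minimizers}\label{description}

In this section and the next one, $\La\ge1$. The map $Q\mapsto-\Gamma Q$ shows that $E^0(-1)=E^0(1)$. The first lemma extends an inequality of \cite{Sok2} to all couplings.

\begin{lem}\label{polaron}
We have $E^0(1)<m$.
\end{lem}

\begin{proof}
By \eqref{free}, $\Et(0)=g_0(0)\le1+\alpha\La/\pi$. Since $4/\pi^2<\sqrt2-1$ and $\La\ge1$, this is smaller than $\sqrt{1+\La^2}$. So $\Et$ attains its minimum at an interior point $p_0$. Near $p_0$, choose a smooth unit vector $u(p)$ with $\sg u=u$. Fix $\wh\chi\in C_c^\infty$ with $\|\chi\|_{L^2}=1$. For large $R$ set
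\[
\wh\phi(p):=R^{3/2}\wh\chi\big(R(p-p_0)\big)u(p),\qquad Q:=\kb\phi\phi,\qquad U:=\oO\bv[|\phi|^2].
\]
Then $R^3|\phi(R\,\cdot)|^2\to|\chi|^2$ in the Schwartz class. Also $\|(\D-m)\phi\|=\mathcal O(R^{-2})$. Therefore
\[
\cE^0(Q)=m+\mathcal O(R^{-2}),\qquad\|\oR Q\|_2+\|\bv[|\phi|^2]\|_\infty+\|[D_Q,Q]\|_2=\mathcal O(R^{-1}).
\]
For small $k$, the integral $\int|\sg(p)-\sg(p-k)|^2dp$ is comparable to $|k|^2$, since $\nabla\sg(0)$ is injective. The Fourier transform of $|\phi|^2$ is supported in $|k|\le C/R$. Hence $\|U\|_2^2$ is comparable to $D(|\phi|^2,|\phi|^2)$, that is to $R^{-1}$.

For $0\le t\le1$ let $A:=-t\sg U$, which is skew-adjoint, and let $Q_t:=e^A(Q+\Pm)e^{-A}-\Pm$. This is a pure state, and its charge is $1$ by continuity in $t$. As $[A,\Pm]=-tU$, we have
\[
Q_t=Q-tU+[A,Q]+\mathcal O_{\Sch_1}(t^2\|U\|_2^2).
\]
The derivative of $\cE^0$ at $Q$ in the direction $U$ is $\alpha\|U\|_2^2-\alpha\Tr(U\,\oR Q)$. In the direction $[A,Q]$ it is $\Tr(A[Q,D_Q])$. With $C$ independent of $t$ and $R$, we obtain
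\[
\cE^0(Q_t)\le m+CR^{-2}+CtR^{-3/2}-t(\alpha-Ct)\|U\|_2^2 .
\]
We fix $t$ small, then take $R$ large.
\end{proof}

\begin{lem}\label{gap}
Let $N\in\ZZ$, let $Q$ be a minimizer for $E^\nu(N)$ and let $P:=Q+\Pm$.
\begin{enumerate}
\item There is $\mu\in(-m,m)$, outside the spectrum of $D_Q$, such that $P=\chi_{(-\infty,\mu)}(D_Q)$.
\item The function $p\mapsto\|\wh Q(p,\cdot)\|_{L^2}$ is essentially bounded.
\item For $A\in\Sch_3$, the function $y\mapsto\|AQ^y\|_2$ is in $L^3(\RR)$. For $A\in\Sch_{6/5}$, so is $y\mapsto\Tr(AQ^y)$.
\end{enumerate}
\end{lem}

\begin{proof}
1. For a unit vector $\phi\in\Ran P$, (F4) and \eqref{rankone} give
\[
E^\nu(N)\le E^\nu(N-1)+E^0(1)\le E^\nu(N)-\langle\phi,D_Q\phi\rangle+E^0(1).
\]
Adding a vector of $\ker P$ gives a similar inequality. With Lemma \ref{polaron},
\begin{equation}\label{levels}
\mu_-:=\max\sigma(D_Q|_{\Ran P})\le E^0(1)<m,\qquad\mu_+:=\min\sigma(D_Q|_{\ker P})\ge-E^0(1)>-m .
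\end{equation}
By (F2), $\mu_-\le\mu_+$. As $W_Q$ is compact, the spectrum of $D_Q$ in $(-m,m)$ is discrete. If $\mu_-=\mu_+$, this number would be an eigenvalue with eigenvectors in both $\Ran P$ and $\ker P$, contrary to (F2). So $(\mu_-,\mu_+)$ is not empty, and it meets $(-m,m)$.

2. For $A\in\Sch_2$ write $[A](p):=\|\wh A(p,\cdot)\|_{L^2}$. Let $A_+:=\Pp P=\Pp Q$ and $A_-:=\Pm(1-P)=-\Pm Q$. From $[D_Q,P]=0$ we get
\[
\Et A_+-A_+D_Q=-\alpha\Pp W_Q(\Pm+Q),\qquad\Et A_-+A_-D_Q=\alpha\Pm W_Q(\Pp-Q).
\]
We read these equations for fixed $p$. By \eqref{levels}, $\Et(p)-D_Q\ge m-E^0(1)$ on $\Ran P$, and $\Et(p)+D_Q\ge m-E^0(1)$ on $\ker P$. Hence, with $\bV=\bv[\rho_Q-\nu]$,
\[
[Q]\le C\big([\oO\bV]+[\bV Q]+[\oR Q]\big).
\]
By Theorem \ref{density}, $|\wh\bV(p,q)|\le C|p-q|^{-2}$. Since $\sg$ is Lipschitz, $[\oO\bV]$ is bounded. Together with \eqref{RS}, this gives $[Q]\le C+C\oK[Q]$. By Young's inequality, $\oK$ maps $L^2(B)$ to $L^4(B)$ and $L^4(B)$ to $L^\infty(B)$. So $[Q]$ is bounded.

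3. Write $|A|=\sum\lambda_i\kb{e_i}{e_i}$ and $w_i(y):=\|Q^ye_i\|^2$. We have $\sum_iw_i(y)\le\|Q\|_2^2$. Plancherel's theorem in $y$ gives $\int w_i\le(2\pi)^3\|[Q]\|_{L^\infty}^2$. Thus
\[
\|AQ^y\|_2^3=\Big(\sum\lambda_i^2w_i(y)\Big)^{3/2}\le\|Q\|_2\sum\lambda_i^3w_i(y)
\]
is integrable if $A\in\Sch_3$. If $A\in\Sch_{6/5}$, we factor $A=A'A''$ with $A'\in\Sch_2$ and $A''\in\Sch_3$.
\end{proof}

We record one more elementary fact. If $e\in\hl$ and $h_n\rightharpoonup0$ in $\hl$, then $h_n$ is bounded in $L^2\cap L^\infty$ and tends to $0$ locally uniformly. Hence $|e||h_n|\to0$ in $L^{6/5}$. As $|e|^2*|\cdot|^{-1}$ is bounded and vanishes at infinity, we get
\begin{equation}\label{local}
\|\rho[\kb e{h_n}]\|_\cC\to0,\qquad\Ex[\kb e{h_n}]\to0 .
\end{equation}

\section{Proofs of Theorems \ref{existence} and \ref{tail}}\label{proofs}

\subsection{Interaction of two clusters}

\begin{pro}\label{attract}
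Let $N_1,N_2\in\ZZ$ be such that $E^\nu(N_1)$ and $E^0(N_2)$ have minimizers $Q_1$ and $Q_2$. If $(N_1-Z)N_2<0$, then $E^\nu(N_1+N_2)<E^\nu(N_1)+E^0(N_2)$.
\end{pro}

\begin{proof}
Call a function of $y$ \emph{negligible} if, for large $|y|$, its modulus is bounded by a function in $L^3(\RR)$. The mean of such a function over $\{R<|y|<2R\}$ is $o(1/R)$.

\emph{The trial state.} Let $T:=Q_1+Q_2^y$ and $\widetilde P:=\Pm+T$. As $Q_1$ and $Q_2$ are pure,
\[
\Omega:=\widetilde P^2-\widetilde P=Q_1Q_2^y+Q_2^yQ_1 .
\]
Approximating $Q_1$ and $Q_2$ by finite-rank operators, we see that $\|\Omega\|_1\to0$ as $|y|\to\infty$. By Theorem \ref{density}, $Q_1\in\Sch_{12/7}$, so $Q_1=A'A''$ with $A'\in\Sch_4$ and $A''\in\Sch_3$. Then $\|\Omega\|_{4/3}\le2\|A'\|_4\|A''Q_2^y\|_2$, which is negligible by Lemma \ref{gap}.

Let $\Delta:=\chi_{(1/2,\infty)}(\widetilde P)-\widetilde P$. If $|\lambda^2-\lambda|\le1/8$, we have
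\[
\chi_{(1/2,\infty)}(\lambda)-\lambda=(1-2\lambda)(\lambda^2-\lambda)+\mathcal O\big((\lambda^2-\lambda)^2\big).
\]
So for large $|y|$,
\[
\|\Delta\|_r\le C\|\Omega\|_r,\qquad\Delta=(\sg-2T)\Omega+\mathcal O_{\Sch_1}(\|\Omega\|_2^2).
\]
The state $T+\Delta$ is pure. Its charge $N_1+N_2+\Tr\Delta$ is an integer, hence equals $N_1+N_2$ for large $|y|$.

\emph{Its energy.} We have $D_T=\D+\alpha W_1+\alpha W_2^y$, where $W_1$ and $W_2$ are the mean fields of $Q_1$ (with $\nu$) and of $Q_2$ (without). Both are in $\Sch_4$ by \eqref{S4}. Dropping $-\frac\alpha2\Ex[\Delta]$, we get
\[
\cE^\nu(T+\Delta)\le\cE^\nu(T)+\Tr(D_T\Delta)+\tfrac\alpha2\|\rho_\Delta\|_\cC^2 .
\]
By H\"older's inequality, $\Tr(D_T\Delta)=\Tr(\Et\Omega)+\mathcal O(\|\Omega\|_{4/3})$. Moreover
\[
\|\rho_\Delta\|_\cC^2\le C\|\Delta\|_{6/5}^2\le C\|\Omega\|_1^{2/3}\|\Omega\|_{4/3}^{4/3}\le C\|\Omega\|_{4/3}.
\]
Note that $\Tr(\Et\Omega)=\Tr((\oS Q_1)Q_2^y)$. With $n_1:=\rho_{Q_1}-\nu$, we find, up to a negligible function,
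\begin{equation}\label{twocl}
E^\nu(N_1+N_2)-E^\nu(N_1)-E^0(N_2)\le\alpha D(n_1,\rho_{Q_2}^y)+\Tr\big((\oL Q_1)Q_2^y\big).
\end{equation}

\emph{The leading term.} As $\oL$ is symmetric,
\[
\Tr\big((\oL Q_1)Q_2^y\big)=\Tr\big((\oL Q_1^{\rm d})Q_2^y\big)+\Tr\big(Q_1(\oO\oL Q_2^{\rm d})^y\big)+\Tr\big((\oO\oL\oO Q_1)Q_2^y\big).
\]
The first two terms are negligible by Lemma \ref{gap}. By \eqref{eqX}, \eqref{S4} and $Q_1\in\Sch_{12/7}$, we have $\oO\oL\oO Q_1+\alpha\oO\bv[n_1]\in\Sch_{6/5}$. So the third term equals $-\alpha D(n_1,\rho[\oO Q_2]^y)$, up to a negligible function. The right side of \eqref{twocl} thus reduces to $\alpha D(n_1,\rho[Q_2^{\rm d}]^y)$.

Let $\Phi$ be the potential of the uniform probability measure on $\{1<|y|<2\}$. It is bounded, continuous and positive. The mean of $D(n_1,\rho[Q_2^{\rm d}]^y)$ over $\{R<|y|<2R\}$ is
\[
\frac1R\iint n_1(x)\,\rho[Q_2^{\rm d}](x')\,\Phi\Big(\frac{x-x'}R\Big)dxdx'=\frac{\Phi(0)\,Z_3(N_1-Z)N_2+o(1)}R ,
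\]
by Theorem \ref{density} and dominated convergence. For large $R$, the mean of \eqref{twocl} gives the result.
\end{proof}

\subsection{Compactness}

The first part of the next lemma is due to \cite{HLS3}. We give a proof that also covers the translation-invariant case.

\begin{lem}\label{compact}
Let $N\in\ZZ$. Then $E^\nu(N)$ has a minimizer in each of the following cases:
\begin{enumerate}
\item the inequality (F4) is strict for all integers $K\ne0$;
\item $\nu=0$, $N\ne0$, and (F4) is strict for all integers $K\notin\{0,N\}$.
\end{enumerate}
\end{lem}

\begin{proof}
By (F3) there is a minimizing sequence $(Q_n)$ of pure states. It is bounded in $\Sch_1^0$ by \eqref{coercive} and (F1). Up to extraction, $Q_n\rightharpoonup Q\in\cK$ in $\Sch_2$. Let $k:=N-\Tr_0Q$. Let $\overline E^\nu$ be the piecewise affine function that equals $E^\nu$ on $\ZZ$. By (F3) and \eqref{rankone}, $E^\nu\ge\overline E^\nu$.

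\emph{No vanishing in case 2.} By (F1), $Q_n$ has at least $|N|$ eigenvalues $\pm1$. The eigenvectors lie in $\Ran\mathcal P^0_\pm$, so $\Tr(Q_n^{\rm d})^2\ge|N|$. Using (F1) again and Kato's inequality,
\[
\Tr(\D Q_n^{\rm d})=\Tr\big(\Et(Q_n^{\rm d})^2\big)+\Tr\big(\Et(\oO Q_n)^2\big)\ge m|N|+\tfrac\alpha2\Ex[\oO Q_n].
\]
If $\Ex[Q_n^{\rm d}]\to0$, we get $E^0(N)\ge m|N|$, which contradicts (F4) and Lemma \ref{polaron}. For $A\ge0$ we have $\Ex[A]\le\|\rho_A\|_\cC^2\le C\|\rho_A\|_{L^1}^{5/3}\|\rho_A\|_{L^\infty}^{1/3}$. So one of the two diagonal blocks of $Q_n$ has a density that does not tend to $0$ uniformly. The value of this density at a point is weakly continuous on $\Sch_2$. After translations and extraction, we may therefore assume $Q\ne0$.

\emph{Splitting.} We claim that, in both cases,
\begin{equation}\label{split}
E^\nu(N)\ge\cE^\nu(Q)+\overline E^0(k).
\end{equation}
By the Weyl-von Neumann theorem, $\Et$ is a diagonal operator plus a compact one on each of $\Ran\mathcal P^0_\pm$. Hence there are finite-rank projectors $\pi=\pi_j$, commuting with $\sg$, such that $\pi_j\to1$ strongly and $\|[\pi_j,\Et]\|_\infty\to0$. Let $Q_n':=(1-\pi)Q_n(1-\pi)\in\cK$ and $Q':=(1-\pi)Q(1-\pi)$. For fixed $j$ and $n\to\infty$ we have $\Tr_0Q_n'\to N-\Tr(\pi Q\pi)$, and
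\[
\Tr(\D Q_n^{\rm d})=\Tr(\D\pi Q^{\rm d}\pi)+\Tr\big(\D(Q_n')^{\rm d}\big)+\mathcal O(\|[\pi,\Et]\|_\infty)+o(1).
\]
Consider the Hilbert norm $(\|\rho_A\|_\cC^2+\Ex[A])^{1/2}$. For this norm $Q_n'\rightharpoonup Q'$ weakly. By \eqref{local}, $Q_n-Q_n'=\pi Q_n+(1-\pi)Q_n\pi$ converges strongly to $Q-Q'$. Let $I^\nu$ be $\cE^\nu$ without its kinetic term. Expanding this quadratic functional gives
\[
I^\nu(Q_n)=I^\nu(Q)-I^0(Q')+I^0(Q_n')+o(1).
\]
We use $\cE^0(Q_n')\ge\overline E^0(\Tr_0Q_n')$ and let $n\to\infty$, then $j\to\infty$. Since $Q'\to0$ in $\Sch_1^0$, we obtain \eqref{split}.

\emph{Conclusion.} By \eqref{split} and a convex combination of two instances of (F4),
\[
E^\nu(N)\ge\cE^\nu(Q)+\overline E^0(k)\ge\overline E^\nu(N-k)+\overline E^0(k)\ge E^\nu(N).
\]
So $Q$ is a minimizer for $E^\nu(N-k)=\overline E^\nu(N-k)$, and (F4) is an equality for each integer $K$ with $|K-k|<1$. In case 1 this forces $k=0$.

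In case 2, the value $k=N$ would give $\cE^0(Q)=0$, hence $Q=0$. So either $k=0$, or $|N|=1$ and $k$ lies strictly between $0$ and $N$. In the latter case, (F2) and \eqref{rankone} show that $Q$ is interior to a segment on which $\cE^0$ is affine and whose endpoints have charges $0$ and $N$. As $\cE^0(Q)=\overline E^0(N-k)$, both endpoints are minimizers.
\end{proof}

\subsection{Proof of Theorem \ref{existence}}

Consider the decompositions
\begin{equation}\label{decomp}
E^\nu(N)=E^\nu(N_0)+\sum_{j=1}^JE^0(K_j),\qquad N=N_0+\sum_{j=1}^JK_j,
\end{equation}
with $J\ge0$, $N_0\in\ZZ$ and $K_j\in\ZZ\setminus\{0\}$. By \eqref{coercive}, $J$ is bounded. Choose a decomposition with $J$ maximal. None of its terms can be split further, so by Lemma \ref{compact} all of them have minimizers. If $J=0$ we are done.

Suppose $J\ge1$. By (F4), merging two terms of \eqref{decomp} cannot strictly lower the sum. Proposition \ref{attract}, applied with and without $\nu$, then shows that all the $K_j$ have the same sign and that $(N_0-Z)K_j\ge0$. Hence
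\[
Z\le N_0\le N-1\qquad\text{or}\qquad N+1\le N_0\le Z .
\]
Both are impossible in case 1. In case 2 only the second is possible, and then $N_0+\sum|K_j|\ge N+2$. By \eqref{coercive}, (F4), $E^\nu(0)\leq0$ and Lemma \ref{polaron},
\[
\Big(1-\frac{\pi\alpha}4\Big)m(N+2)-\frac\alpha2\|\nu\|_\cC^2\le E^\nu(N)\le Nm .
\]
As $m\ge1$, this contradicts the hypothesis.

In case 3, take a maximal decomposition $E^0(N)=\sum_{j=1}^JE^0(K_j)$ with $\sum K_j=N$ and $K_j\neq0$. As above, each term has a minimizer and the $K_j$ have the same sign. Since $|N|=1$, we get $J=1$.\qed

\subsection{Proof of Theorem \ref{tail}}

We show that $Q$ depends smoothly on rotations. This implies that $|\rho_Q|$ lies below a radial integrable function, to which Newton's theorem applies.

As in Section \ref{proofdensity}, replace $\wh\nu$ by $\zeta\wh\nu$ until the last step. The new $\nu$ is radial or in the Schwartz class, so $g\mapsto g\nu$ is smooth from $SU(2)$ to $L^1\cap\cC$.

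\paragraph{A smooth fixed point equation}
Let $\mathbb S$ be the real Hilbert space of self-adjoint operators in $\Sch_2$. Let $\mathbb W$ be the space of self-adjoint $W\in\Sch_6$ with $\oO W\in\Sch_2$, with norm $\|W\|_6+\|\oO W\|_2$. For $A\in\mathbb S$ and real $\nu'\in\cC$, put
\[
W(A,\nu'):=\bv\Big[\rho\big[\oO A+\tfrac12(\sg A^2+A^2\sg)\big]-\nu'\Big]-\oR A .
\]
This is a continuous polynomial with values in $\mathbb W$, and $W(Q,\nu)=W_Q$ by (F1).

Take $\mu$ from Lemma \ref{gap}. Take a circle through $\mu$, centred on the real axis, that encloses the spectra of $\D$ and $D_Q$ below $\mu$. Let $G_0:=(z-\D)^{-1}$. For $W$ close to $W_Q$, Cauchy's formula gives
\begin{gather*}
\chi_{(-\infty,\mu)}(\D+\alpha W)-\Pm=-\alpha\oS^{-1}\oO W+\mathcal N(W),\\
\mathcal N(W):=\frac1{2\pi i}\oint\Big(\alpha^2(G_0W)^2G_0+\alpha^3(G_0W)^3(z-\D-\alpha W)^{-1}\Big)dz .
\end{gather*}
In the quadratic term, the part containing $W^{\rm d}$ twice integrates to zero, as each of its blocks is holomorphic on one side of the circle. So $\mathcal N$ is smooth from a neighbourhood of $W_Q$ in $\mathbb W$ to $\mathbb S$. Hence
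\[
\Psi(A,\nu'):=\chi_{(-\infty,\mu)}\big(\D+\alpha W(A,\nu')\big)-\Pm\in\mathbb S
\]
is smooth near $(Q,\nu)$. By covariance, $gQ=\Psi(gQ,g\nu)$ for $g$ near the identity.

\paragraph{The linearisation}
We claim that $1-\partial_A\Psi(Q,\nu)=\mathsf H-\mathsf C$, where $\mathsf C$ is compact and
\[
\mathsf HA:=A+\alpha\oS^{-1}\oO\big(\bv[\rho_{\oO A}]-\oR A\big)
\]
is invertible. Indeed $(\mathsf HA)^{\rm d}=A^{\rm d}$. On off-diagonal operators, $\oS\mathsf H$ has the quadratic form $\Tr(X\oL X)+\alpha\|\rho_X\|_\cC^2$, which is coercive by Lemma \ref{resum}. So $\mathsf H$ is invertible.

To prove that $\mathsf C$ is compact, let $A_n\rightharpoonup0$ in $\mathbb S$ and $W_n:=\partial_AW(Q,\nu)A_n$. With $\{\cdot,\cdot\}$ the anticommutator and $\rho_n:=\frac12\rho[\{\sg,\{Q,A_n\}\}]$,
\[
\mathsf CA_n=-\alpha\oS^{-1}\oO\bv[\rho_n]+\mathcal N'(W_Q)W_n .
\]
Approximating $Q$ by finite-rank operators and using \eqref{local}, we get $\rho_n\to0$ in $\cC$.

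Next, $W_n$ is bounded in $\mathbb W$, and we check that it tends to $0$ strongly. Its direct part is a potential with fixed Fourier support that tends weakly to $0$ in $L^6$, hence boundedly and pointwise. The kernels $A_n(x,y)$ also tend to $0$ boundedly and pointwise. So for compactly supported $\phi$,
\[
\|(\oR A_n)\Pi\phi\|^2\le\Big\|\Pi\tfrac{A_n(x,y)}{|x-y|}\Pi\phi\Big\|^2\longrightarrow0 .
\]
To see this limit, note that the operators with kernel $A_n(x,y)/|x-y|$ are bounded in the Hilbert-Schmidt norm by Hardy's inequality, so that $\Pi\phi$ may be replaced by a compactly supported function. Then use
$\iint_{|y|<r}|A_n(x,y)|^2|x-y|^{-2}dxdy\to0$ for each $r$, which follows from dominated convergence for $|x-y|<r'$ and the bound $\|A_n\|_2^2/r'^2$ elsewhere.

Each term of $\mathcal N'(W_Q)W_n$ is the integral of a product. This product contains $W_n$ or one of its two parts, next to fixed Schatten-class factors, and it is bounded in $\Sch_2$ by H\"older's inequality. Replacing the fixed factors by finite-rank approximations shows that it tends to $0$ in $\Sch_2$. Thus $\mathsf CA_n\to0$.

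\paragraph{Smoothness in rotations}
Let $\mathsf JA:=\int\varphi(g)\,gA\,dg$, with $\varphi$ a smooth approximate identity on $SU(2)$. As $\mathsf C$ is compact, we can choose $\varphi$ such that $\|(1-\mathsf J)\mathsf H^{-1}\mathsf C\|<1$. Consider the equation
\[
\mathsf JA+(1-\mathsf J)\mathsf H^{-1}\big(A-\Psi(A,\nu')\big)=A' .
\]
At $(Q,\nu)$, the $A$-derivative of the left side is $1-(1-\mathsf J)\mathsf H^{-1}\mathsf C$, which is invertible. So the solution $A$ is locally unique, and smooth in $(A',\nu')$. The continuous family $A=gQ$ solves this equation with $A'=\mathsf J(gQ)$ and $\nu'=g\nu$, and both are smooth in $g$. Hence $g\mapsto gQ$ is smooth with values in $\Sch_2$.

The formulas of Section \ref{proofdensity} consist of continuous multilinear operations that commute with rotations. So, in this order, the following maps are smooth in $g$: $gQ^{\rm d}=\sg(gQ)^2$ in $\Sch_1$; $g\bV$ in $\Sch_6$; $gY$ in $\Sch_1$; $gY'$ in $\Sch_{6/5}$; $g\bV$ in $\Sch_4$; $gY'$ in $\Sch_1$; and, by \eqref{eqn}, $g\rho_Q$ in $L^1$.

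\paragraph{Conclusion}
The function $\rho_Q$ is smooth, and we have shown that all its iterated angular derivatives are integrable. Apply the Sobolev embedding $W^{4,1}\subset L^\infty$ on $SU(2)$ to $g\mapsto(g\rho_Q)(x)$. This gives $|\rho_Q|\le\overline\rho$, where $\overline\rho$ is a constant times the sum of the spherical means of the moduli of the angular derivatives of order at most $4$. So $\overline\rho$ is radial and integrable.

We return to the original $\nu$. Outside some ball, $|\rho_Q-\nu|$ is bounded by a radial integrable function $\overline n$. For large $r$, Newton's theorem shows that the charge in $\{|y|>r\}$ creates a potential of modulus at most $|x|^{-1}\int_{|y|>r}\overline n$. The potential of the charge in $\{|y|\le r\}$, multiplied by $|x|$, tends to $\int_{|y|\le r}(\rho_Q-\nu)$. We let $r\to\infty$ and use Theorem \ref{density}.\qed

\appendix

\section{Proof of Lemma \ref{schur}}\label{appA}

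The operator $\oK$ is $\frac12|\nabla_p|^{-1}$, applied to functions extended by zero. It maps bounded functions to $C^\gamma(\overline B)$ for all $\gamma<1$. It also maps bounded functions in $H^k_{\rm loc}(B)$ to $H^{k+1}_{\rm loc}(B)$. Since $|\D|\ge1$, \eqref{free} shows that $\D$ and $\sg$ are in $C^\gamma(\overline B)$ and, by induction, smooth in $B$. In $B$ we have
\[
\partial_j\D=\alpha_j+\alpha G_j+\alpha\,\sg\,\partial_j\oK1,\qquad G_j(p):=\frac1{4\pi^2}\int_B\big(\sg(q)-\sg(p)\big)\,\partial_{p_j}\frac1{|p-q|^2}\,dq .
\]
Let $d=|p-p'|$, and split the integrals defining $G_j(p)$ and $G_j(p')$ at $|q-p|=2d$. The inner parts are $\mathcal O(d^\gamma)$. The difference of the outer parts is at most
\[
C\int_{2d}^{\infty}t^\gamma\,d\,t^{-2}dt+Cd^\gamma\int_d^{2\La}\frac{dt}t\le Cd^\gamma(1+|\log d|).
\]
So $G_j\in C^\gamma(\overline B)$ for all $\gamma<1$. In the Euclidean space spanned by the Dirac matrices, $\Et\,\partial_j\sg$ is the component of $\partial_j\D$ orthogonal to $\sg$. The term $\sg\,\partial_j\oK1$ drops out, and $\sg\in C^{1,\gamma}(\overline B)$.

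Write $\sg(p)=F_0(|p|^2)\beta+F_1(|p|^2)\,\bal\cdot p$. The $F_i$ are smooth near $0$, because a smooth even function is a smooth function of the square of the variable. So they are in $C^{1,3/4}([0,\La^2])$. We extend them to compactly supported functions in $C^{1,3/4}(\mathbb R)$. Then $F_i'\in H^{2/3}(\mathbb R)$, so $F_i'(t)=\int e^{i\tau t}\varphi_i(\tau)d\tau$ with $\varphi_i\in L^1$. The divided differences are
\[
F_i^{[1]}:=\frac{F_i(|p|^2)-F_i(|q|^2)}{|p|^2-|q|^2}=\int_0^1\!\!\int e^{i\tau\lambda|p|^2}e^{i\tau(1-\lambda)|q|^2}\varphi_i(\tau)\,d\tau d\lambda .
\]
The functions
\[
a_j(p,q):=(p_j+q_j)\Big(F_0^{[1]}\beta+F_1^{[1]}\,\bal\cdot\frac{p+q}2\Big)+\frac{F_1(|p|^2)+F_1(|q|^2)}2\,\alpha_j
\]
have all the required properties.\qed

\begin{remark}
The gradient of $\oK1$ diverges logarithmically at $|p|=\La$, and so does that of $\D$. The uniform bounds on the derivatives of $\D$ stated in \cite[Appendix C]{Sok} therefore cannot hold up to the boundary, and we do not use them.
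\end{remark}

\section{Proof of Theorem \ref{value}}\label{appB}

Here the constants $c,C>0$ depend only on $\alpha_0$. Let $r=|p|$, and define $\theta(r)$ by $g_0=\Et\cos\theta$ and $g_1=\Et\sin\theta$. By \eqref{free}, $0\le\sin\theta\le r$. Set
\[
\kappa:=\frac{2\alpha}{3\pi},\qquad v(r):=1+\kappa\log\frac\La{\max(1,r)},\qquad v_0:=v(0),\qquad u(r):=1+\kappa\int_r^\La\sin\theta(t)\,\frac{dt}t .
\]
We must show that $\alpha b_0=\log v_0+\mathcal O(\alpha)$.

\paragraph{The mass scale}
Let $\eps:=\pi\alpha/4$. A classical formula for Riesz potentials gives
\[
\frac\alpha{4\pi^2}\int_{\RR}\frac{|q|^{-1-\eps}}{|p-q|^2}dq=\lambda\,r^{-\eps},\qquad\lambda=\frac{\alpha\cot(\pi\eps/2)}{2(1-\eps)}=\frac{x\cot x}{\frac\pi2(\frac\pi2-x)},\qquad x=\frac{\pi\eps}2 .
\]
The function $x\cot x$ is strictly concave, and the last denominator is its tangent at $\pi/2$. So $\lambda\le1-c$. Let $M:=\sup r^{1+\eps}\cos\theta$. From $r\cos\theta\le g_0=1+\alpha\oK\cos\theta$ we get $M\le\La^\eps+\lambda M$. Hence there is $r_0\ge1$ such that
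\begin{equation}\label{mass}
\cos\theta\le\min(1,r_0/r),\qquad\log r_0\le C+\frac\eps{1+\eps}\log\La .
\end{equation}
In particular $\log r_0\le Cv_0$ and $\log r_0\le C+\frac12\log\La$. The second bound gives $v(r)\ge cv_0$ for $r\le r_0$.

\paragraph{The velocity}
We use $1-\sin\theta\le\cos^2\theta$ on $[1,\La]$ and $\sin\theta\le t$ on $[0,1]$. By \eqref{mass},
\[
v(r)-\kappa\Big(\log_+\frac{r_0}{\max(1,r)}+\frac12\Big)\le u(r)\le v(r)+\kappa .
\]
The left side is at least $v(r)/2-C$, and $u\ge1$. Therefore
\begin{equation}\label{uv}
u\ge cv,\qquad\log u(0)=\log v_0+\mathcal O(\alpha).
\end{equation}
Integrating over the angles in \eqref{free} gives
\[
\frac{g_1(r)}r=1+\alpha\int_0^\La k\Big(\frac tr\Big)\sin\theta(t)\frac{dt}t,\qquad k(\tau):=\frac{\tau^2}{2\pi}\Big(\frac{1+\tau^2}{2\tau}\log\Big|\frac{1+\tau}{1-\tau}\Big|-1\Big).
\]
We have $k(\tau)=\mathcal O(\tau^4)$ at $0$ and $k(\tau)=\frac2{3\pi}+\mathcal O(\tau^{-2})$ at infinity. Thus $g_1/r=u+\mathcal O(\alpha)$. Both $g_1/r$ and $u$ are at least $1$, and $\Et\ge\max(g_1,g_1/r)$. So
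\begin{equation}\label{velocity}
\frac{ru}{g_1}=1+\mathcal O\Big(\frac\alpha u\Big),\qquad\Et\ge c\max(1,r)\,v(r).
\end{equation}

\paragraph{Derivatives}
For $R=2,4,8,\dots$ with $R\le2\La$, let $B_R:=\{p\in B:R/2\le\max(1,r)<R\}$ and $v_R:=v(R/2)$. On $B_R$ we have $\Et\ge cRv_R$. The operator $\nabla\oK$ is bounded on $L^2(\RR)$. Splitting $f$ at $|q|=2R$, we get
\[
\|\nabla\oK f\|_{L^2(B_R)}\le C\|f\|_{L^2(B\cap\{|q|<2R\})}+CR^{3/2}\int_{2R<|q|<\La}\frac{|f(q)|}{|q|^3}dq .
\]
With $f=\sg$ this gives $\|\nabla\D\|_{L^2(B_R)}\le CR^{3/2}v_R$. With $f=\cos\theta$ it gives $\|\nabla g_0\|_{L^2(B_R)}\le CR^{1/2}r_0$. Now $\Et|\nabla\sg|\le C|\nabla\D|$ and $\Et\theta'=g_1'\cos\theta-g_0'\sin\theta$. Therefore
\begin{equation}\label{dyadic}
\int_{B_R}|\nabla\sg|^2\le CR,\qquad\int_{B_R}\theta'^2\le CR\min(1,r_0/R)^2 .
\end{equation}

\paragraph{Computation of $b_0$}
Write $\oL_0=(2\Et)^{1/2}(1-\mathsf N)(2\Et)^{1/2}$. By \eqref{kato0}, $0\le\mathsf N\le\pi\alpha/4$, so $0\le(1-\mathsf N)^{-1}-1\le C\mathsf N$. Also $\sum_j\Tr_{\mathbb C^4}\xi_j^*\xi_j=\theta'^2+2r^{-2}\sin^2\theta$. Using \eqref{kato0} once more, we get
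\[
b_0=\frac2{3\pi}\int_0^\La\frac{\sin^2\theta}{\Et}dr+\frac1{12\pi^2}\int_B\frac{\theta'^2}{\Et}dp+\mathcal O\Big(\alpha\int_B\frac{|p|\,|\nabla\sg|^2}{\Et^2}dp\Big).
\]
By \eqref{dyadic}, the second term is at most
\[
C\sum_R\frac{\min(1,r_0/R)^2}{v_R}\le C\,\frac{\log r_0}{v_0}+C\le C .
\]
The third term is at most $C\alpha\sum_Rv_R^{-2}\le C\alpha\sum_{j\ge0}(1+\kappa j\log2)^{-2}\le C$.

For the first term we use $u'=-\kappa r^{-1}\sin\theta$, $u(\La)=1$ and \eqref{velocity}:
\[
\kappa\int_0^\La\frac{\sin^2\theta}{\Et}dr=\int_0^\La\sin^2\theta\,\frac{-u'}u\,\frac{ru}{g_1}\,dr=\log u(0)-\kappa\int_0^\La\frac{\cos^2\theta\,\sin\theta}{ru}dr+\mathcal O(\alpha).
\]
In the last integral, the regions $r<1$, $1<r<r_0$ and $r>r_0$ contribute at most $1$, $C\log r_0/v_0\le C$ and $1/2$ respectively. Together with \eqref{uv}, this proves $\alpha b_0=\log v_0+\mathcal O(\alpha)$.\qed

\end{document}
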